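\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\artanh}{artanh}

\title{Two-sided bounds on the Gibbs and Helmholtz free energies\\
of a three-dimensional Ising-like model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An Ising ferromagnet with an arbitrary summable pair potential is studied at all
temperatures and fields. We prove that its truncated pair correlation at
magnetization $m$ is at least $1-m^2$ times the zero-field correlation at the
higher temperature $T/(1-m^2)$. The factor $1-m^2$ is optimal. As a consequence,
the Gibbs and Helmholtz free energies are enclosed between explicit expressions
that involve only the zero-field free energy. Outside the Maxwell segment, the
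curvature of the Helmholtz free energy never exceeds that of the
Landau--Bragg--Williams function built on the true critical temperature, and the
deficit obeys an exact sum rule. The susceptibility and the correlation length
of the ordered phase are bounded below by those of the disordered phase. The
corresponding inequality is also proved for the lattice $\phi^4$ model.
\end{abstract}

\section{Introduction}

Landau's theory \cite{Landau} describes a phase transition by a free energy that
is a simple function of the order parameter. Its curvature separates stable from
unstable states, and the Maxwell construction determines the coexisting phases.
For the Ising model this function has the Bragg--Williams form, and it becomes
exact when the interaction range tends to infinity \cite{LP}. At finite range,
fluctuations change both the critical temperature and the shape of the function.

Kozlovskii and Romanik \cite{KR} used the method of collective variables
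\cite{Yukh} to derive a microscopic counterpart of Landau's function for a
three-dimensional model with an exponential potential. They obtained the Gibbs
and Helmholtz free energies near the critical point, with a binodal, a spinodal
and a double-tangent construction. Their calculation truncates the measure at
fourth order and averages the potential over momentum layers, and the errors of
these steps are not estimated. The exact Helmholtz free energy is convex, and at
low temperature it cannot be continued analytically into the coexistence region
\cite{Isakov}. One may therefore ask how much of the Landau picture holds for
the model itself.

Several rigorous comparisons are known. The Bragg--Williams function is an upper
bound on the Helmholtz free energy, with error estimates for reflection-positive
potentials \cite{BC}. The mean-field magnetization is an upper bound
\cite{Thompson}, and the Bethe approximation bounds the partition function from
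below \cite{Ruozzi}. Differential inequalities give lower bounds of mean-field
type on the magnetization \cite{ABF,DCT}. Ding, Song and Sun \cite{DSS} proved
that a field can only weaken truncated correlations. Two recent preprints
\cite{onearm,scaling} treat the near-critical asymptotics of the
nearest-neighbour model in three dimensions.

The aim of this paper is to prove a sharp converse of the Ding--Song--Sun
inequality: a field weakens correlations by no more than a rise of the
temperature from $T$ to $T/(1-m^2)$. We know of no earlier result of this kind
for spin systems. The closest analogue is Vanneuville's stochastic comparison
for Bernoulli percolation \cite{Vann}, in which a ghost field is traded for a
reduction of the edge density. From the new inequality we obtain bounds on both
free energies and on the curvature of the Helmholtz one. They involve no
approximation and no unspecified constant, and they do not need reflection
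positivity.

\section{Method}

We place spins $\sigma_i=\pm1$ on $\mathbb Z^d$, $d\geqslant2$, with the
Hamiltonian
\begin{equation}\label{H}
H=-\frac12\sum_{i\ne j}\Phi(i-j)\sigma_i\sigma_j-\mathcal H\sum_i\sigma_i .
\end{equation}
The potential satisfies $\Phi(x)=\Phi(-x)\geqslant0$, is positive for nearest
neighbours, and has a finite sum $T_{\rm MF}=\sum_{x\neq0}\Phi(x)$. The model of
\cite{KR} is the case $d=3$, $\Phi(x)\propto e^{-|x|/b}$. We put $k_B=1$,
$\beta=1/T$, $h=\beta\mathcal H$, and define
\begin{equation}\label{psi}
\psi(\beta,h)=\lim_{N\to\infty}\frac1N\ln\big(2^{-N}Z_N\big),\qquad
a(\beta,m)=\sup_h\,[hm-\psi(\beta,h)],\quad |m|<1 .
\end{equation}
The Gibbs and Helmholtz free energies per spin are $-T(\psi+\ln2)$ and
$T(a-\ln 2)$. Primes on $a$ denote derivatives in $m$. The spontaneous
magnetization is $m_*=\partial_h\psi(\beta,0+)$, and
$\beta_{\rm c}=1/T_{\rm c}=\inf\{\beta:m_*>0\}$. The zero-field data are
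\[
\psi_0(\beta)=\psi(\beta,0),\qquad
\chi_0(\beta)=\sum_x\av{\sigma_0\sigma_x}_{\beta,0}\in[1,\infty],
\]
where the correlations are taken with free boundary conditions.

We use the following standard facts \cite{FV}. The limit in \eqref{psi} is
uniform in $h$ and is the same for free and periodic boundary conditions. Hence
the finite-volume Legendre transforms converge to $a$. For $h>0$ the
magnetization $\partial_h\psi$ is the increasing limit of $\av{\sigma_x}$ in
free boxes. The limiting state tends to the plus state as $h\downarrow0$.

The main work is done on a finite set $\Lambda$, with couplings $J_e\geqslant0$
on the pairs $e=\{u,v\}$ and real fields $h_v$. The weight of a configuration is
$\exp(\sum_e J_e\sigma_u\sigma_v+\sum_v h_v\sigma_v)$. We write
$\av{\cdot}_{J,h}$ for averages and
$\av{\sigma_x;\sigma_y}=\av{\sigma_x\sigma_y}-\av{\sigma_x}\av{\sigma_y}$.
Three correlation inequalities are needed.
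\begin{itemize}
\item Griffiths \cite{FV}: for $h\geqslant0$, the average of a product of spins
is nondecreasing in every coupling and field.
\item FKG \cite{FV}: for any real fields, $\av{\sigma_x;\sigma_y}\geqslant0$.
In particular, $\av{\sigma_x}$ is nondecreasing in every field.
\item Ding--Song--Sun \cite[Theorem 1.1]{DSS}: for any real field $g$ and any
field $k$ with values in $[0,\infty]$,
\begin{equation}\label{DSS}
\av{\sigma_v}_{J,g+k}-\av{\sigma_v}_{J,g-k}\leqslant2\av{\sigma_v}_{J,k}.
\end{equation}
\end{itemize}

\begin{theorem}\label{main}
Let $h$ be any real field on $\Lambda$, and let $\bar m<1$ satisfy
$\bar m\geqslant\max_v\av{\sigma_v}_{J,|h|}$. Put
\begin{equation}\label{Jprime}
c=\frac{1+\bar m^2}{1-\bar m^2},\qquad
J'_e=\ln\frac{c+e^{J_e}}{c+e^{-J_e}} .
\end{equation}
Then for all $x,y\in\Lambda$,
\begin{equation}\label{key}
\av{\sigma_x\sigma_y}_{(1-\bar m^2)J,\,0}\;\leqslant\;
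\av{\sigma_x\sigma_y}_{J',\,0}\;\leqslant\;
\frac{\av{\sigma_x;\sigma_y}_{J,h}}{1-\av{\sigma_x}_{J,h}^2}\;\leqslant\;
\av{\sigma_x\sigma_y}_{J,\,0}.
\end{equation}
\end{theorem}

Only the middle inequality is new. Its proof uses two replicas, as in
\cite{Leb}, and follows a path along which they disagree. This is in the spirit
of the backbone expansion of \cite{AF}.

\begin{proof}
The ratio in \eqref{key} equals
\begin{equation}\label{ratio}
\tfrac12\big(\av{\sigma_y\,|\,\sigma_x=+}_{J,h}
-\av{\sigma_y\,|\,\sigma_x=-}_{J,h}\big).
\end{equation}
So the last inequality is \eqref{DSS} with $k=\infty$ at $x$ and $k=0$
elsewhere. Next, since $c\geqslant1$,
\[
1-\bar m^2=\frac2{1+c}\leqslant
\frac{dJ'_e}{dJ_e}=\frac{2+2c\cosh J_e}{1+c^2+2c\cosh J_e}\leqslant1 .
\]
Thus $(1-\bar m^2)J_e\leqslant J'_e\leqslant J_e$, and the first inequality
follows from that of Griffiths. We prove the middle one in four steps.

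\emph{Step 1: a stronger statement.} Fix $y$ and $c$. Let $E$ be any set of
pairs, and set the couplings outside $E$ to zero in both systems $(J,h)$ and
$(J',0)$. For $S\subset\Lambda$ and $s\in\{\pm1\}^S$, let $Z(s)$ be the
partition function of the first system restricted to $\sigma_S=s$. Define
\[
W(s)=Z(s)Z(-s),\qquad
P(s)=\tfrac12\big(\av{\sigma_y|s}_{J,h}-\av{\sigma_y|-s}_{J,h}\big),\qquad
p(s)=\av{\sigma_y|s}_{J',0}.
\]
The function $W$ is even, while $P$ and $p$ are odd. We claim that for all $E$,
$S$ and $u\in S$,
\begin{equation}\label{claim}
\Psi(S,u):=\sum_s s_u\,W(s)\,[P(s)-p(s)]\geqslant0 .
\end{equation}
By \eqref{ratio}, the case $S=\{x\}$ is the required inequality.

Suppose that no pair of $E$ contains $u$. Then $W$ does not depend on $s_u$.
For $y\neq u$ neither do $P$ and $p$, and for $y=u$ we have $P=p=s_u$. In both
cases $\Psi(S,u)=0$. This starts an induction on $|E|$, carried out for all
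$(S,u)$ at once.

\emph{Step 2: removal of a pair.} Let $e=\{u,v\}\in E$, and write $J,J'$ for
$J_e,J'_e$. A superscript $0$ refers to the systems with $e$ removed. If
$v\in S$, then $W=e^{2Js_us_v}W^0$, $P=P^0$ and $p=p^0$. Hence
\[
\Psi(S,u)=\cosh 2J\;\Psi^0(S,u)+\sinh2J\;\Psi^0(S,v)\geqslant0 .
\]

Now let $v\notin S$. Both $W$ and $WP$ are sums over two replicas $\sigma,\tau$
with $\sigma_S=s$ and $\tau_S=-s$. The observables are $1$ and
$(\sigma_y-\tau_y)/2$, respectively. The pair $e$ contributes the factor
\[
e^{Js_u(\sigma_v-\tau_v)}=1+\sum_{\varepsilon=\pm1}
\big(e^{2Js_u\varepsilon}-1\big)\,\mathbf 1[\sigma_v=\varepsilon=-\tau_v].
\]
Let $(s,\varepsilon)$ denote the extension of $s$ to $S\cup\{v\}$. Then
\[
[W(P-p)](s)=[W^0(P^0-p^0)](s)
+\sum_\varepsilon\big(e^{2Js_u\varepsilon}-1\big)[W^0(P^0-p^0)](s,\varepsilon)
+R(s),
\]
where
\[
R(s)=W^0(s)\,[p^0(s)-p(s)]+\sum_\varepsilon
\big(e^{2Js_u\varepsilon}-1\big)W^0(s,\varepsilon)\,[p^0(s,\varepsilon)-p(s)] .
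\]
We multiply by $s_u$, sum over $s$, and use
$s_u(e^{2Js_u\varepsilon}-1)=(\cosh2J-1)s_u+\varepsilon\sinh2J$. This gives
\begin{align*}
\Psi(S,u)={}&\Psi^0(S,u)+(\cosh2J-1)\,\Psi^0(S\cup\{v\},u)\\
&+\sinh2J\;\Psi^0(S\cup\{v\},v)+\sum_s s_uR(s).
\end{align*}
The first three terms are nonnegative by induction. Since $R$ is odd, it remains
to show that $R(s)\geqslant0$ when $s_u=+1$.

\emph{Step 3: the effective field at $v$.} Fix such an $s$, and define $\eta$
and $K$ by
\[
\av{\sigma_v|\pm s}^0_{J,h}=\tanh(\eta\pm K).
\]
We claim that
\begin{equation}\label{eta}
|\tanh\eta|\leqslant\bar m,\qquad\text{that is,}\qquad\cosh2\eta\leqslant c .
\end{equation}
Let $M(f)$ be the average of $\sigma_v$ in the system on $\Lambda\setminus S$
with the field $f$. Conditioning on $\pm s$ adds a field $\pm f_s$ to this
system, so $M(h\pm f_s)=\tanh(\eta\pm K)$. The function $M$ is odd, and adding
a field $t$ at the site $v$ shifts $\artanh M$ by $t$. With $g=f_s-K\delta_v$
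we therefore have $M(g\pm h)=\pm\tanh\eta$. Applying FKG, \eqref{DSS} and
Griffiths in turn,
\[
2|\tanh\eta|=|M(g+h)-M(g-h)|\leqslant M(g+|h|)-M(g-|h|)
\leqslant2M(|h|)\leqslant2\bar m .
\]

\emph{Step 4: the sign of the remainder.} From the definition of $\eta$ and $K$,
\[
\rho_\pm:=\frac{W^0(s,\pm)}{W^0(s)}=\frac{e^{\pm2K}}{2(\cosh2K+\cosh2\eta)} .
\]
Consider the system $(J',0)$ without $e$, conditioned on $s$, and let
$\omega\in(0,1)$ be the probability that $\sigma_v=+1$. With $e$ restored, this
probability becomes
\[
\tilde\omega=\omega e^{J'}/Q,\qquad Q=\omega e^{J'}+(1-\omega)e^{-J'} .
\]
The numbers $p^0(s)$ and $p(s)$ are averages of $p^0(s,+)$ and $p^0(s,-)$, with
the weights $\omega$ and $\tilde\omega$ on the first. By FKG,
$D=p^0(s,+)-p^0(s,-)\geqslant0$. Put $\Delta=J-J'\geqslant0$. Then
\begin{align*}
\frac{R(s)}{W^0(s)}
&=D\big[\omega-\tilde\omega+(e^{2J}-1)\rho_+(1-\tilde\omega)
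+(1-e^{-2J})\rho_-\tilde\omega\big]\\
&=\frac{2D\omega(1-\omega)}{Q}
\left[\sinh J\left(\frac{\rho_+e^{\Delta}}{\omega}
+\frac{\rho_-e^{-\Delta}}{1-\omega}\right)-\sinh J'\right].
\end{align*}
The Cauchy--Schwarz inequality eliminates $\omega$:
\[
\frac{\rho_+e^{\Delta}}{\omega}+\frac{\rho_-e^{-\Delta}}{1-\omega}
\geqslant\Big(\sqrt{\rho_+e^{\Delta}}+\sqrt{\rho_-e^{-\Delta}}\Big)^2
=\frac{1+\cosh(2K+\Delta)}{\cosh2K+\cosh2\eta}.
\]
We also have the identity
\[
\sinh J\cosh(2K+\Delta)-\sinh J'\cosh2K=\sinh\Delta\cosh(2K+J).
\]
Together with \eqref{eta}, it shows that the last square bracket is at least
\[
\frac{\sinh J+\sinh\Delta\cosh(2K+J)-\sinh J'\cosh2\eta}{\cosh2K+\cosh2\eta}
\geqslant\frac{\sinh J+\sinh\Delta-c\sinh J'}{\cosh2K+\cosh2\eta}.
\]
Finally, \eqref{Jprime} gives $ce^{J'}+e^{-\Delta}=c+e^J$ and
$c+e^{-J}=ce^{-J'}+e^{\Delta}$. Adding these two equations yields
$c\sinh J'=\sinh J+\sinh\Delta$. Thus $R(s)\geqslant0$, and \eqref{claim} is
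proved.
\end{proof}

To express the results through $T_{\rm c}$, we need a variant of the
Glimm--Jaffe bound on the susceptibility \cite{GJ}. We include the proof because
the constant matters. Define the Weiss temperature $\Theta$ by
$1/\chi_0(\beta)=1-\beta\,\Theta(\beta)$.

\begin{lemma}\label{weiss}
The function $\Theta(\beta)$ is nonincreasing. Moreover, $\chi_0(\beta)=\infty$
for $\beta>\beta_{\rm c}$, and $\Theta(\beta)\geqslant T_{\rm c}$ for
$\beta\leqslant\beta_{\rm c}$.
\end{lemma}

\begin{proof}
Take a finite box in zero field, with $J_{uv}=\beta\Phi(u-v)$ and
$G(x,y)=\av{\sigma_x\sigma_y}$. We use random currents \cite{Aiz}. Let
$[F]_{A,B}$ be the weighted sum of $F(\mathbf n_1+\mathbf n_2)$ over pairs of
currents with sources $A$ and $B$, normalized by $[1]_{\emptyset,\emptyset}=1$.
The switching lemma states that
$[F]_{A\triangle\{u,v\},\{u,v\}}=[F\,\mathbf 1(u\leftrightarrow v)]_{A,\emptyset}$.
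For $x\ne y$ and $e=\{u,v\}$ it gives
\[
J_e\,\partial G(x,y)/\partial J_e
=J_e\,[\mathbf 1(u\not\leftrightarrow v)]_{\{x,y\}\triangle e,\,\emptyset}.
\]
In each term on the right the pair $e$ carries no current. Raising
$\mathbf n_1(e)$ to $1$ absorbs the factor $J_e$. It produces currents with
sources $\{x,y\}$ and $\emptyset$ in which, by parity, $e$ is a bridge of the
cluster $C$ of $x$. A cluster has at most $|C|-1$ bridges. Summing over $e$ and
switching again,
\[
\beta\,\partial_\beta G(x,y)\leqslant[\,|C|-1\,]_{\{x,y\},\emptyset}
=\sum_vG(x,v)G(v,y)-G(x,y).
\]
The resulting inequality also holds for $x=y$. So $X=\max_x\sum_yG(x,y)$
satisfies $\beta\,dX/d\beta\leqslant X^2-X$ almost everywhere. This says that
$(1-1/X)/\beta$ is nonincreasing. As the box grows, $X\to\chi_0$, which proves
the first assertion.

By the last inequality in \eqref{key},
$\psi(\beta,h)-\psi_0(\beta)\leqslant\chi_0h^2/2$. Hence $\chi_0<\infty$ implies
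$m_*=0$. For $\beta>\beta_{\rm c}$ we thus have $\chi_0=\infty$ and
$\Theta(\beta)=1/\beta$. Letting $\beta\downarrow\beta_{\rm c}$ and using
monotonicity gives the last assertion.
\end{proof}

\section{Results and discussion}

We begin with the free energies. Let
\[
I(m)=\frac{1+m}2\ln(1+m)+\frac{1-m}2\ln(1-m),
\]
and introduce the Bragg--Williams functions with the mean-field and with the
true critical temperature,
\[
a_{\rm MF}(\beta,m)=I(m)-\frac{T_{\rm MF}}{2T}m^2,\qquad
a_{\rm c}(\beta,m)=I(m)-\frac{T_{\rm c}}{2T}m^2 .
\]

\begin{theorem}\label{free}
For all $\beta>0$ and $|m|<1$, the Helmholtz free energy satisfies
\begin{equation}\label{helm}
a_{\rm MF}(\beta,m)-(1-m^2)\,\psi_0(\beta)\;\leqslant\;a(\beta,m)\;\leqslant\;
a_{\rm MF}(\beta,m)-\psi_0\big((1-m^2)\beta\big).
\end{equation}
For all real $h$, the Gibbs free energy satisfies
\begin{equation}\label{gibbs}
\sup_m\Big[hm-a_{\rm MF}+\psi_0\big((1-m^2)\beta\big)\Big]
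\leqslant\psi(\beta,h)\leqslant
\sup_m\Big[hm-a_{\rm MF}+(1-m^2)\psi_0(\beta)\Big].
\end{equation}
\end{theorem}

\begin{proof}
Work on a torus of side $L$ with the periodized potential $\Phi_L$. Denote the
finite-volume quantities by $\psi_L$ and $a_L$, and let
$T_L=\sum_{x\ne0}\Phi_L(x)$, so that $T_L\to T_{\rm MF}$. For every $|m|<1$
there is a unique uniform field, smooth in $\beta$, at which all spins have
average $m$. Theorem~\ref{main} applies at this field with $\bar m=|m|$.

By the definition of the Legendre transform,
\[
-\partial_\beta a_L(\beta,m)=\partial_\beta\psi_L
=\frac{T_L}2m^2+\frac12\sum_{x\ne0}\Phi_L(x)\av{\sigma_0;\sigma_x}.
\]
Put $w(\beta)=\psi_L(\beta,0)$, so that
$w'(\beta)=\frac12\sum_{x\neq0}\Phi_L(x)\av{\sigma_0\sigma_x}_{\beta,0}$. Then
\eqref{key} gives
\[
(1-m^2)\,w'\big((1-m^2)\beta\big)\leqslant
-\partial_\beta a_L-\frac{T_L}{2}m^2\leqslant(1-m^2)\,w'(\beta).
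\]
Integrate from $\beta=0$, where $a_L=I(m)$ and $w=0$, and let $L\to\infty$. This
proves \eqref{helm}. Since $\psi=\sup_m(hm-a)$, the bounds \eqref{gibbs} follow.
\end{proof}

The lower bound in \eqref{helm} uses only the inequality of \cite{DSS}. The
upper bound is the new one. It improves strictly on the classical variational
bound $a\leqslant a_{\rm MF}$, and it is exact at $m=0$ for every temperature.
At order $\beta^2$ its correction equals
\[
-\tfrac14\beta^2(1-m^2)^2\sum_{x\ne0}\Phi(x)^2 ,
\]
which is the Onsager reaction term of Plefka's expansion \cite{Plefka}. A
correction given by the free energy of a rescaled model also occurs in the
theory of spherical spin glasses \cite{Subag}.

All terms of the zero-field high-temperature expansion are nonnegative, so
$\psi_0(\beta)\geqslant\frac12\sum_{x\neq0}\ln\cosh\beta\Phi(x)$. This gives a
bound that is explicit in the microscopic parameters,
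\[
a(\beta,m)\leqslant a_{\rm MF}(\beta,m)
-\frac12\sum_{x\ne0}\ln\cosh\big[(1-m^2)\beta\Phi(x)\big].
\]

We turn to stability, which is governed by the curvature of $a$.

\begin{theorem}\label{curv}
For every $\beta>0$, the function $a(\beta,\cdot)$ has a locally Lipschitz
derivative on $(-1,1)$. For almost every $m$, with $1/\infty=0$,
\begin{equation}\label{curvature}
\frac1{(1-m^2)\,\chi_0(\beta)}\;\leqslant\;a''(\beta,m)\;\leqslant\;
\frac1{(1-m^2)\,\chi_0\big((1-m^2)\beta\big)}\;\leqslant\;
\max\Big\{0,\ \frac1{1-m^2}-\frac{T_{\rm c}}T\Big\}.
\end{equation}
The function $a$ is constant on $[-m_*,m_*]$. The difference $a_{\rm c}-a$ is
convex on $(m_*,1)$, and
\begin{equation}\label{sum}
\int_{m_*}^1\big|a_{\rm c}''-a''\big|\,dm
=\frac{T_{\rm MF}-T_{\rm c}}{T}-\Big(\artanh m_*-\frac{T_{\rm c}}Tm_*\Big).
\end{equation}
\end{theorem}

\begin{proof}
On the torus, $1/a_L''(m)=\sum_x\av{\sigma_0;\sigma_x}$. Fix a box $B$
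containing the origin, and let $\chi_B$ be the sum of the zero-field
correlations $\av{\sigma_0\sigma_x}$ in $B$ with free boundary conditions. For
large $L$, Theorem~\ref{main} and the Griffiths inequality give
\[
0<a_L''(m)\leqslant\big[(1-m^2)\,\chi_B\big((1-m^2)\beta\big)\big]^{-1}.
\]
The right-hand side is continuous in $m$, and convexity is preserved under
pointwise limits. Hence $a'$ is locally Lipschitz and $a''$ obeys the same bound
almost everywhere. Letting $B\uparrow\mathbb Z^d$ gives the middle inequality of
\eqref{curvature}. Its right-hand side equals
\[
\frac1{1-m^2}-\beta\,\Theta\big((1-m^2)\beta\big),
\]
so the last inequality follows from Lemma~\ref{weiss}.

For the first inequality, take a free box $B$ with mean magnetization
$m=|B|^{-1}\sum_x\av{\sigma_x}$. The upper bound in \eqref{key} and Jensen's
inequality give $\partial_hm\leqslant(1-m^2)\chi_0(\beta)$. This bounds the
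curvature in the box from below, and the bound passes to the limit in the same
way.

By \eqref{psi}, the function $a$ attains its minimum exactly on $[-m_*,m_*]$.
If $T<T_{\rm c}$, then \eqref{curvature} shows that $a''=0$ for
$m^2<1-T/T_{\rm c}$. Since $a$ is even, it is constant there, and so
\begin{equation}\label{spinodal}
m_*^2\geqslant1-T/T_{\rm c}.
\end{equation}
At every temperature, therefore, the last expression in \eqref{curvature} equals
$a_{\rm c}''$ for $m>m_*$. Thus $a_{\rm c}-a$ is convex on $(m_*,1)$.

The integral in \eqref{sum} is now the increment of $a_{\rm c}'-a'$ between
$m_*$ and $1$. Here $a'=h$ and $a'(m_*)=0$. Conditioning on all spins except
$\sigma_0$ gives
\[
\frac{1-m}2=\Big\langle\Big[1+\exp\Big(2h+2\beta\sum_{x\ne0}\Phi(x)\sigma_x\Big)
\Big]^{-1}\Big\rangle .
\]
As $h\to\infty$, every spin tends to $1$ in probability. By dominated
convergence, $e^{2h}(1-m)/2\to e^{-2\beta T_{\rm MF}}$. Hence
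$\artanh m-h\to T_{\rm MF}/T$, and \eqref{sum} follows.
\end{proof}

Theorem~\ref{curv} describes the regions of the order parameter--temperature
plane. The exact Helmholtz free energy has no loop. The Maxwell segment is part
of its graph, and it joins the two branches without a corner. The unstable
region of $a_{\rm c}$ lies inside this segment, as also follows from
\cite{DCT}. Outside the segment, fluctuations can only reduce the curvature
relative to $a_{\rm c}$. Above $T_{\rm c}$ the total reduction on $(0,1)$ is
exactly $(T_{\rm MF}-T_{\rm c})/T$. In that range the monotonicity of $\Theta$
also gives
\[
\frac1{(1-m^2)\chi_0(\beta)}\leqslant a''(\beta,m)\leqslant
\frac1{\chi_0(\beta)}+\frac{m^2}{1-m^2}.
\]

The same comparison holds for correlations at each distance. For $h>0$, apply
Theorem~\ref{main} in free boxes, with $\bar m$ equal to the infinite-volume
magnetization $m$. In the limit,
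\begin{equation}\label{pair}
\av{\sigma_0;\sigma_x}_{\beta,h}\geqslant
(1-m^2)\,\av{\sigma_0\sigma_x}_{(1-m^2)\beta,\,0}\qquad\text{for all }x .
\end{equation}
The free zero-field correlation is a supremum of continuous nondecreasing
functions of $\beta$, so it is left-continuous. We may therefore let
$h\downarrow0$, and \eqref{pair} holds in the plus state with $m=m_*$. Let $\xi$
be the inverse exponential decay rate of the truncated correlation in a given
direction, and let $\xi_0$ be its zero-field value. Let $\chi$ be the sum of the
truncated correlation over $x$. For $h>0$ and for $h=0+$,
\begin{equation}\label{xichi}
\xi(\beta,h)\geqslant\xi_0\big((1-m^2)\beta\big),\qquad
\chi(\beta,h)\geqslant(1-m^2)\,\chi_0\big((1-m^2)\beta\big)
\geqslant\frac{1-m^2}{1-(1-m^2)T_{\rm c}/T}.
\end{equation}
By \eqref{spinodal}, the temperature $T/(1-m^2)$ is never below $T_{\rm c}$. The
ordered phase is thus controlled by the disordered one.
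Table~\ref{tab} compares these results with earlier general bounds. The earlier
susceptibility bound combines the inequalities
$m\,\partial_\beta m\geqslant(1-m^2)/\beta$ and
$\partial_\beta m\leqslant T_{\rm MF}\,m\chi$ of \cite{DCT,ABF}. The new one is
at least as large, because $T\leqslant T_{\rm c}\leqslant T_{\rm MF}$.

\begin{table}[h]
\caption{Lower bounds valid for every ferromagnetic potential.}\label{tab}
\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|}
\hline
Quantity & Earlier & This paper\\
\hline\hline
$a_{\rm MF}-a$ & $0$ (variational principle) & $\psi_0((1-m^2)\beta)$\\
$\av{\sigma_0;\sigma_x}$ & $0$ (FKG) &
$(1-m^2)\av{\sigma_0\sigma_x}_{(1-m^2)\beta,0}$\\
$\chi$ for $T\leqslant T_{\rm c}$, $h>0$ &
$\dfrac{T}{T_{\rm MF}}\,\dfrac{1-m^2}{m^2}$ &
$(1-m^2)\chi_0((1-m^2)\beta)\geqslant\dfrac{1-m^2}{m^2}$\\[1ex]
\hline
\end{tabular}
\end{center}
\end{table}

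The factor $1-m^2$ cannot be replaced by a larger function of $m$. Indeed, for
two spins with equal fields and a small coupling, the ratio in \eqref{key} is
$(1-m^2)J+O(J^2)$. In the Curie--Weiss model, where $T_{\rm c}=T_{\rm MF}$, the
susceptibility bounds in \eqref{xichi} are equalities at all temperatures and
all $h>0$. On $\mathbb Z^d$, the ratio $T_{\rm c}/T_{\rm MF}$ tends to $1$ for
Kac potentials of growing range \cite{BZ}. By \eqref{sum}, the curvature bound
then becomes exact in $L^1$ at any fixed $T/T_{\rm MF}>1$.

Near the critical point, \eqref{xichi} is stronger than a bound of mean-field
type, since $\chi_0$ and $\xi_0$ carry the true exponents. Suppose that the
usual power laws hold, and denote the exponent of $m_*$ by $\hat\beta$. Using
$(1-m_*^2)\beta\geqslant(1-m_*^2)\beta_{\rm c}$, we obtain
\[
\gamma'\geqslant2\hat\beta\gamma,\qquad\nu'\geqslant2\hat\beta\nu .
\]
These are equalities for the classical exponents. In three dimensions they are
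weaker than the scaling relations $\gamma'=\gamma$ and $\nu'=\nu$.

Finally, we consider continuous spins with a quartic measure, the lattice
counterpart of the $\rho^4$ approximation in \cite{KR}. On a finite set, take
$J\geqslant0$, $h\geqslant0$, $g>0$, $r\in\mathbb R$, and the weight
\[
\exp\Big[\sum_{\{u,v\}}J_{uv}\phi_u\phi_v
+\sum_v\Big(h_v\phi_v-\frac r2\phi_v^2-\frac g{4!}\phi_v^4\Big)\Big].
\]

\begin{theorem}\label{phi4}
With $\bar\phi=\max_v\av{\phi_v}_{r,h}$, we have
\begin{equation}\label{phi}
\av{\phi_x;\phi_y}_{r,h}\geqslant\av{\phi_x\phi_y}_{r+g\bar\phi^2/2,\;0}.
\end{equation}
\end{theorem}

\begin{proof}
Put $\alpha=(2/g)^{1/4}$ and $\phi_v=\alpha n^{-3/4}\sum_{i=1}^n\sigma_{v,i}$.
Couple two Ising spins of the same block by $(1-r\alpha^2n^{-1/2})/n$, and spins
of different blocks by $\alpha^2n^{-3/2}J_{uv}$. Apply the fields
$\alpha n^{-3/4}h_v$. By the theorem of Simon and Griffiths \cite{SG}, all
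moments converge to those of the quartic model as $n\to\infty$.

Fix $\phi_1>\bar\phi$. For large $n$, Theorem~\ref{main} applies with
$\bar m=n^{-1/4}\phi_1/\alpha$, and
\[
(1-\bar m^2)(1-r\alpha^2n^{-1/2})
=1-\alpha^2n^{-1/2}\big(r+g\phi_1^2/2\big)+O(n^{-1}).
\]
Take any $r_1>r+g\phi_1^2/2$ and $0<\theta<1$. For large $n$, the weakened
couplings are at least those of the approximation with parameters $r_1$ and
$\theta J$. Apply the Griffiths inequality, sum \eqref{key} over the two blocks,
and let $n\to\infty$. The left side of \eqref{phi} is then bounded below by the
zero-field correlation with parameters $r_1$ and $\theta J$. Now let
$\theta\uparrow1$, $\phi_1\downarrow\bar\phi$ and
$r_1\downarrow r+g\bar\phi^2/2$.
\end{proof}

On a torus with translation-invariant couplings, let $V(\phi;r)$ be the
effective potential, that is, the Legendre transform of $N^{-1}\ln Z$ in a
uniform field. Summing \eqref{phi} over $y$ gives
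\[
V''(\phi;r)\leqslant V''\big(0;\,r+g\phi^2/2\big).
\]
Landau's quartic polynomial satisfies this relation with equality.

\section{Conclusions}

We have proved that pair correlations of an Ising ferromagnet at magnetization
$m$ and temperature $T$, divided by $1-m^2$, lie between the zero-field
correlations at the temperatures $T/(1-m^2)$ and $T$. This gives two-sided
bounds on the Gibbs and Helmholtz free energies over the whole phase diagram,
including for the potential of \cite{KR} with any range $b$. It also gives a
precise sense in which Landau's picture survives fluctuations. Outside the
Maxwell segment, the Bragg--Williams function with the true $T_{\rm c}$ has at
least the curvature of the exact free energy, and \eqref{sum} measures the total
difference. The bounds take the zero-field functions as input. They do not
determine the three-dimensional critical exponents or the universal scaling
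function. An inequality of the same kind with the renormalized quartic coupling
in place of the bare one would be a natural next step.

\begin{thebibliography}{99}
\bibitem{Landau} Landau L.D., Zh. Eksp. Teor. Fiz., 1937, \textbf{7}, 19.
\bibitem{LP} Lebowitz J.L., Penrose O., J. Math. Phys., 1966, \textbf{7}, 98.
\bibitem{KR} Kozlovskii M.P., Romanik R.V., Condens. Matter Phys., 2011,
\textbf{14}, 43002; arXiv:1202.4569.
\bibitem{Yukh} Yukhnovskii I.R., Phase Transitions of the Second Order:
Collective Variables Method, World Scientific, Singapore, 1987.
\bibitem{Isakov} Isakov S.N., Commun. Math. Phys., 1984, \textbf{95}, 427.
\bibitem{BC} Biskup M., Chayes L., Commun. Math. Phys., 2003, \textbf{238}, 53.
\bibitem{Thompson} Thompson C.J., Commun. Math. Phys., 1971, \textbf{24}, 61.
\bibitem{Ruozzi} Ruozzi N., The Bethe partition function of log-supermodular
graphical models, Adv. Neural Inf. Process. Syst., 2012, \textbf{25}.
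\bibitem{ABF} Aizenman M., Barsky D.J., Fern\'andez R., J. Stat. Phys., 1987,
\textbf{47}, 343.
\bibitem{DCT} Duminil-Copin H., Tassion V., Commun. Math. Phys., 2016,
\textbf{343}, 725; arXiv:1502.03050.
\bibitem{DSS} Ding J., Song J., Sun R., Probab. Theory Relat. Fields, 2023,
\textbf{186}, 477; arXiv:2107.09243.
\bibitem{onearm} Polynomial one-arm decay for the critical Ising model in
dimension three, preprint arXiv:2612.12311, 2026.
\bibitem{scaling} Scaling relations for the three-dimensional Ising model,
preprint arXiv:2612.27027, 2026.
\bibitem{Vann} Vanneuville H., Exponential decay of the volume for Bernoulli
percolation via stochastic comparison, arXiv:2304.12110, 2023.
\bibitem{FV} Friedli S., Velenik Y., Statistical Mechanics of Lattice Systems,
Cambridge University Press, Cambridge, 2017.
\bibitem{Leb} Lebowitz J.L., Commun. Math. Phys., 1974, \textbf{35}, 87.
\bibitem{AF} Aizenman M., Fern\'andez R., J. Stat. Phys., 1986, \textbf{44}, 393.
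\bibitem{GJ} Glimm J., Jaffe A., Phys. Rev. D, 1974, \textbf{10}, 536.
\bibitem{Aiz} Aizenman M., Commun. Math. Phys., 1982, \textbf{86}, 1.
\bibitem{Plefka} Plefka T., J. Phys. A, 1982, \textbf{15}, 1971.
\bibitem{Subag} Subag E., Free energy landscapes in spherical spin glasses,
arXiv:1804.10576, 2018.
\bibitem{BZ} Bovier A., Zahradn\'{\i}k M., J. Stat. Phys., 1997, \textbf{87}, 311.
\bibitem{SG} Simon B., Griffiths R.B., Commun. Math. Phys., 1973, \textbf{33}, 145.
\end{thebibliography}

\end{document}
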